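\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\grad}{\nabla}
\newcommand{\vv}[1]{\langle #1\rangle}
\newcommand{\JC}{\mathrm{JC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title[Affine directions by an extremal weight]{Constant Hessian determinant in four variables: affine directions by an extremal weight}
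\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic zero, and let $\phi\in K[x_1,\dots,x_4]$ have constant nonzero Hessian determinant. Adamus and Hajto, following a strategy of Tang, proved that $D_v^2\phi=0$ for some vector $v\neq0$. We give a short self-contained proof. Their analysis of paths of weights is replaced by one extremal choice, that of linear coordinates and nonnegative weights of largest sum for which $\phi$ has weighted degree at most one. The description of singular Hessians which this requires is proved by a short computation with rational vector fields. The argument leads directly to two normal forms for $\phi$, which show that the Hessian conjecture in four variables is equivalent to the Jacobian conjecture in the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Keller potentials and affine directions}
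Throughout, $K$ is an algebraically closed field of characteristic zero. A \emph{Keller potential} is a polynomial $\phi\in K[x_1,\dots,x_n]$ which solves the Monge--Amp\`ere equation
\[
\det\Hess\phi=c,\qquad c\in K^\times .
\]
The Hessian conjecture $\HC_n$ of Meng \cite{Men06} predicts that $\grad\phi$ is then a polynomial automorphism. It holds for $n=2$ by Dillen \cite{Dil91} and for $n=3$ by de~Bondt \cite{dB15}, and Meng and Yang \cite{MY26} disproved it for $n\ge5$. For $n=4$ it implies the planar Jacobian conjecture $\JC_2$ \cite{Men06}, and Ni \cite{Ni26} proved it for quartics. Tang \cite{Tan26} stated the converse implication $\JC_2\Rightarrow\HC_4$ with a strategy of proof. Adamus and Hajto carried out this strategy and obtained the following stronger result \cite[Theorem~1.1]{AH26}.

\begin{theorem}[affine directions]\label{thm:main}
Every Keller potential $\phi\in K[x_1,\dots,x_4]$ has an affine direction, that is, $D_v^2\phi=0$ for some $v\in K^4\setminus\{0\}$.
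\end{theorem}

The purpose of this paper is a simpler proof. It gives the theorem in a more precise form, which in \cite{AH26} is reached afterwards by a study of bordered Hessians \cite[Theorem~4.1]{AH26}.

\begin{theorem}[normal forms]\label{thm:nf}
In suitable linear coordinates, every Keller potential $\phi\in K[x_1,\dots,x_4]$ has one of the forms
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi=x_3C(x_1,x_2)+x_4A(x_1,x_2)+E(x_1,x_2)$,
\item $\phi=x_4A(x_1)+B(x_1,x_2,x_3)$.
\end{enumerate}
\end{theorem}

In both cases $\partial_4^2\phi=0$, so Theorem~\ref{thm:nf} contains Theorem~\ref{thm:main}.

\subsection{A proof by an extremal weight}
Weighted leading forms were used for this problem by de~Bondt \cite{dB15} in three variables. The proof in \cite[Sections~9 to~11]{AH26} starts from the top homogeneous part of $\phi$ and moves the weights along paths. Each change of the leading form must be analyzed, which takes seven exit lemmas, five further tools, a tree of cases and a proof of termination.

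We follow no paths. Among all linear coordinates and all weights $w_i\ge0$ for which $\phi$ has weighted degree at most one, we maximize $w_1+\dots+w_4$. This sum is at most $2$. If it equals $2$, the normal form can be read off from the weights. If it is smaller, the leading form has singular Hessian, and the following theorem applies to it.

\begin{theorem}[singular Hessians]\label{thm:sing}
Let $P\in K[x_1,\dots,x_4]$ with $\det\Hess P=0$. In suitable linear coordinates one of the following holds.
\[
\textup{(a)}\ \ \partial_4P\in K,\qquad
\textup{(b)}\ \ \Hess_{(x_3,x_4)}P=0,\qquad
\textup{(c)}\ \ \rk\Hess_{(x_2,x_3,x_4)}P\le1 .
\]
\end{theorem}

Maximality excludes (a) and (b) at once, and in case (c) it leaves only the weights $(0,\frac1m,\frac1m,1)$ and $(0,\frac1m,\frac1m,\frac1m)$. The first gives form (ii), and the second is ruled out by one more application of Theorem~\ref{thm:sing}.

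Theorem~\ref{thm:sing} is known, by Tang's theorem on gradient images \cite[Theorem~9.12]{AH26} and the work of de~Bondt and van~den~Essen \cite{dBvdE04,dB16}. It is a substantial part of the difficulty, so we prove it in full, by a shorter argument which treats two, three and four variables together. We do not use the theorems of Gordan--Noether, L\"uroth and Zaks, or a prior classification of singular Hessians in fewer variables.

\begin{remark}[attribution]
The new parts are the extremal argument of Section~\ref{sec:extremal} and the shortened proof of Proposition~\ref{prop:kernel}. The following ideas come from elsewhere. For the contents of \cite{Tan26} we rely on \cite[Remark~9.1]{AH26}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Lemmas~\ref{lem:straight} and~\ref{lem:N} are a version of the construction of Gordan and Noether \cite{GN76} and of Tang's slice lemma \cite[Lemma~9.11]{AH26}.
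\item In Lemma~\ref{lem:rank2}, the straightness of the field $a$ is due to Tang, and the use of polynomiality along its lines is due to Adamus and Hajto \cite[Lemmas~9.6 and~9.9]{AH26}. Our computations are different.
\item The passage from Proposition~\ref{prop:kernel} to Theorem~\ref{thm:sing} and Lemma~\ref{lem:rank1} follows the method of \cite{dBvdE04,dB16}.
\item Proposition~\ref{prop:power} and its weights come from the second half of the proof of \cite[Lemma~10.15]{AH26}, which follows Tang. Step~2 of Section~\ref{sec:extremal} refines \cite[Theorem~10.3]{AH26}.
\item Choosing optimal coordinates and weights is a familiar device of invariant theory \cite{Kem78}. No result of that theory is needed.
\end{enumerate}
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:sing} proves Theorem~\ref{thm:sing}. Section~\ref{sec:weights} applies it to weighted forms, and Section~\ref{sec:extremal} completes the proof of Theorems~\ref{thm:main} and~\ref{thm:nf}. Section~\ref{sec:dich} records the consequence for the Hessian conjecture.

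\section{Preliminaries}\label{sec:prelim}

Let $F=K(x_1,\dots,x_n)$. Ranks of matrices of rational functions are taken over $F$. For $u\in F^n$ the derivation $D_u=\sum_iu_i\partial_i$ acts entrywise on vectors and matrices. Thus $D_u\psi=(J\psi)u$, where $J\psi$ is the Jacobian matrix of a rational map $\psi$. For $u,v\in F^n$ and every Hessian matrix $H$, the symmetry of partial derivatives gives
\begin{equation}\label{eq:sym}
(D_uH)v=(D_vH)u,\qquad D_uD_v-D_vD_u=D_{[u,v]},\quad\text{where }[u,v]=D_uv-D_vu .
\end{equation}

We use three standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S:dim} The image of an irreducible variety under a morphism has dimension equal to the rank of the differential at a general point. In particular, polynomials are algebraically dependent if and only if their gradients are linearly dependent over $F$.
\item\label{S:fix} A nonempty closed subset of a Grassmannian which is stable under a linear algebraic action of $K^\times$ contains a fixed point, namely the limit of any of its orbits as $t\to0$.
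\item\label{S:wr} Polynomials in one variable which are linearly independent over $K$ have nonzero Wronskian.
\end{enumerate}

\begin{lemma}[straight vector fields]\label{lem:straight}
Let $u\in F^n$ with $D_uu=0$. Then $D_u(Ju)=-(Ju)^2$. For every polynomial $g$ one has $g(x+tu)=\sum_kt^kD_u^kg/k!$, and $D_u^kg=0$ for $k>\deg g$.
\end{lemma}

\begin{proof}
The Jacobian matrix of $D_uu$ is $D_u(Ju)+(Ju)^2$. Since $D_u$ annihilates the $u_i$, one has $D_u^kg=\sum u_{i_1}\cdots u_{i_k}\partial_{i_1}\cdots\partial_{i_k}g$, and the rest is Taylor's formula.
\end{proof}

\section{Polynomials with singular Hessian}\label{sec:sing}

The main step is to show that the kernel of a Hessian of corank one stays in a fixed hyperplane. Theorem~\ref{thm:sing} then follows by considering a relation among as few partial derivatives as possible.

\subsection{The kernel of a Hessian of corank one}

\begin{proposition}\label{prop:kernel}
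Let $2\le n\le4$ and $h\in K[x_1,\dots,x_n]$, and let $H=\Hess h$ have rank $n-1$. If $q\in F^n$ spans $\ker H$, then $d\T q=0$ for some $d\in K^n\setminus\{0\}$.
\end{proposition}

After renumbering the variables and rescaling $q$ we may assume $q_n=1$. In this subsection we put
\[
N=Jq,\qquad V=\{v\in F^n:v_n=0\},\qquad \vv{u,v}=u\T Hv .
\]
Then $F^n=V\oplus Fq$, the image of $N$ lies in $V$, and $H$ is injective on $V$.

\begin{lemma}\label{lem:N}
The matrix $N$ is self-adjoint for $\vv{\cdot,\cdot}$ and nilpotent of rank at most $n-2$. Moreover $Nq=D_qq=0$ and $\grad h(x+tq)=\grad h(x)$.
\end{lemma}

\begin{proof}
Differentiating $Hq=0$ and using \eqref{eq:sym} gives $D_qH=-HN$. So $HN$ is symmetric. Hence $HNq=N\T Hq=0$, and $Nq=0$ because $Nq\in V$. Now Lemma~\ref{lem:straight} applies to $q$. Since $D_q\grad h=Hq=0$, it gives the last assertion. It also gives $D_qN=-N^2$, so by induction
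\[
D_q^kH=(-1)^kk!\,HN^k .
\]
The left side vanishes for large $k$, since $H$ is polynomial. As $\im N^k\subseteq V$, we get $N^k=0$. Finally $\im N=N(V)$ is a proper subspace of $V$ by nilpotence.
\end{proof}

\begin{lemma}[invariant hypersurfaces]\label{lem:hyp}
Let $\psi$ be a rational map with $\rk J\psi=1$ and $D_q\psi=0$. Through a general point $p\in K^n$ there passes a hypersurface $\{f=0\}$, with $f$ irreducible, on which $\psi=\psi(p)$ and whose tangent space at a general point is $\ker J\psi$. Moreover $D_qf=0$ in $F$.
\end{lemma}

\begin{proof}
Let $s$ be a nonconstant component of $\psi$, and let $\Omega$ be the open set where $\psi$ and $q$ are regular and $ds\neq0$. On $\Omega$ one has $q\in\ker J\psi=\ker ds$. For $p\in\Omega$ let $S$ be the component of $\Omega\cap\{s=s(p)\}$ through $p$, and let $f$ be an irreducible equation of its closure. The tangent spaces of $S$ are $\ker J\psi$, so $\psi$ is constant on $S$.

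The nonzero field $q$ is tangent to $S$, and $Hq=0$. By \ref{S:dim}, the image of $\{f=0\}$ under $\grad h$ has dimension at most $n-2$, while the image of $K^n$ has dimension $n-1$. Since $\grad h$ is constant on the line $x+Kq(x)$, this line misses $\{f=0\}$ for general $x$. So the polynomial $t\mapsto f(x+tq(x))$ has no root. It is therefore constant, and $D_qf=0$.
\end{proof}

\begin{lemma}[rank two]\label{lem:rank2}
Let $n=4$ and $\rk N=2$, and put $E=Fq\oplus\im N$. Then $D_uv\in E$ for all $u,v\in E$.
\end{lemma}

\begin{proof}
By nilpotence, $V$ has a basis $a,b,c$ with $Nc=b$, $Nb=a$ and $Na=0$. We scale it so that one component of $a$ equals $1$. Then $E=\spn(q,a,b)$, and by the Leibniz rule it suffices to treat $u,v\in\{q,a,b\}$.

The row vector $\omega=a\T H$ is nonzero. It annihilates $q$, and it annihilates $\im N$ because $\vv{a,Nv}=\vv{Na,v}=0$. Hence
\[
\ker\omega=E,\qquad \vv{a,a}=\vv{a,b}=0,\qquad \vv{b,b}=\vv{a,c}\neq0 .
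\]
One has $D_uq=Nu\in E$ for every $u$, and \eqref{eq:sym} applied to $q$ reads
\begin{equation}\label{eq:N}
D_u(Nv)-D_v(Nu)=N[u,v].
\end{equation}
Taking $u\in\{q,a\}$ and $v\in\{b,c\}$ shows that $D_qa$, $D_qb$, $D_aa$ and $D_ab$ lie in $\im N=\spn(a,b)$. It remains to treat $D_ba$ and $D_bb$. Put $M=Ja$. Differentiating $\vv{a,a}=0$ and using \eqref{eq:sym} gives
\begin{equation}\label{eq:aa}
a\T(D_aH)=-2\,\omega M .
\end{equation}

\emph{Step 1, $D_ba\in E$ and $D_aa=0$.} We compute $\vv{D_aa,b}$ in two ways, using $\omega D_ab=0$ in both. By \eqref{eq:N}, $D_aa=N[a,b]$, so self-adjointness gives
\[
\vv{D_aa,b}=\vv{[a,b],a}=-\omega D_ba .
\]
Applying $D_a$ to $\vv{a,b}=0$ and using \eqref{eq:aa} gives
\[
\vv{D_aa,b}=-a\T(D_aH)b=2\,\omega D_ba .
\]
Hence $\omega D_ba=0$ and $\vv{D_aa,b}=0$. Since $D_aa\in\spn(a,b)$ and $\vv{b,b}\neq0$, the vector $D_aa$ is a multiple of $a$. It is zero because one component of $a$ is $1$.

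\emph{Step 2, $D_bb\in E$.} The row vector $\omega M$ annihilates $q$, $a$ and $b$, so $\omega M=\mu\omega$ with $\mu\in F$. By Step~1, Lemma~\ref{lem:straight} applies to $a$ and gives $D_aM=-M^2$, and \eqref{eq:aa} reads $D_a\omega=-2\omega M$. By induction
\[
a\T(D_a^kH)=D_a^k\omega=(-1)^k(k+1)!\,\omega M^k=(-1)^k(k+1)!\,\mu^k\omega .
\]
The left side vanishes for large $k$, so $\mu=0$. Thus $D_ca=Mc\in E$. Finally $D_bb=D_ca+N[b,c]\in E$ by \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
By Lemma~\ref{lem:N}, $\rk N\le n-2\le2$. If $N=0$, then $q$ is constant and the claim is clear.

Let $\rk N=1$, and apply Lemma~\ref{lem:hyp} to $\psi=q$. It shows that there are nonconstant polynomials $g$ with $D_qg=0$. Fix one of least degree. For general $p$, with $f$ as in the lemma, the polynomial $q(p)\T\grad g$ vanishes on $\{f=0\}$, since $q=q(p)$ there. Its degree is less than $\deg g\le\deg f$, so it is zero. Hence any nonzero value $d$ of $\grad g$ satisfies $d\T q(p)=0$ for general $p$.

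Let $\rk N=2$, so that $n=4$. Write $E=\ker\nu$ for a row vector $\nu$ with one component equal to $1$. For $u,v\in E$, Lemma~\ref{lem:rank2} gives $(D_u\nu)v=-\nu D_uv=0$. So $D_u\nu$ is a multiple of $\nu$, and therefore zero, for every $u\in E$. If $\nu$ is constant, take $d=\nu\T$. Otherwise $J\nu$ has rank one and kernel $\ker\nu$, and Lemma~\ref{lem:hyp} applies to $\psi=\nu$. The hypersurface $\{f=0\}$ has the constant tangent space $\ker\nu(p)$, so it is a hyperplane. Then $d=\grad f$ is constant, and $d\T q=D_qf=0$.
\end{proof}

\subsection{Relations among partial derivatives}

\begin{corollary}\label{cor:relation}
Let $P\in K[y,z]$, where $y=(y_1,\dots,y_k)$, $2\le k\le4$, and $z$ is any finite set of further variables. Let $R$ be an irreducible polynomial over $K$ with $R(\grad_yP)=0$. If $\rk\Hess_yP\ge k-1$, then $R$ is a polynomial in $k-1$ linear forms.
\end{corollary}

\begin{proof}
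Choose a constant $z_0$ such that the Hessian of $h=P(y,z_0)$ has rank at least $k-1$. By \ref{S:dim} this rank is $k-1$, and the image of $\grad h$ is dense in $\{R=0\}$. So $\grad h$ satisfies no nonzero relation of degree less than $\deg R$. In particular $q=(\grad R)(\grad h)\neq0$, and differentiating $R(\grad h)=0$ gives $(\Hess h)q=0$. Proposition~\ref{prop:kernel} yields $d\neq0$ with $(D_dR)(\grad h)=d\T q=0$. By degree, $D_dR=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $k$ be the least number such that, in some linear coordinates, the derivatives of $P$ in the last $k$ variables $y$ are algebraically dependent. By \ref{S:dim}, $k\le4$. If $k=1$, then (a) holds. Let $k\ge2$, and let $R$ be an irreducible relation of $\grad_yP$. If $R$ were a polynomial in $k-1$ linear forms, the derivatives of $P$ along $k-1$ independent constant vectors would be dependent, against the choice of $k$. So $\rk\Hess_yP\le k-2$ by Corollary~\ref{cor:relation}. For $k=2$ this is (b), and for $k=3$ it is (c). For $k=4$ it makes any three partial derivatives dependent by \ref{S:dim}, again against the choice of $k$.
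\end{proof}

The next lemma makes case (c) explicit.

\begin{lemma}[rank one]\label{lem:rank1}
Let $P\in K[x,y]$, with one variable $x$ and $y=(y_1,y_2,y_3)$, and let $\rk\Hess_yP=1$. There is $L=\sum_i\ell_i(x)y_i$, with $\ell_i\in K[x]$ without common factor, such that for every $j\ge2$ the part of $P$ of degree $j$ in $y$ is $a_jL^j$ with $a_j\in K[x]$.
\end{lemma}

\begin{proof}
Write $\partial_i=\partial/\partial y_i$. A symmetric matrix of rank one has a nonzero diagonal entry, say $\partial_1^2P\neq0$. Regard $P$ as a polynomial in $y$ over the algebraic closure of $K(x)$. For $i=2,3$ the pair $(\partial_1P,\partial_iP)$ satisfies an irreducible relation over this field by \ref{S:dim}. By Corollary~\ref{cor:relation} with $k=2$, the relation is a polynomial in one linear form, so it has degree one. Thus $\partial_iP=\lambda_i\partial_1P+\mu_i$ with scalars $\lambda_i,\mu_i$, which lie in $K(x)$ by comparison of coefficients.

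For $j\ge2$ the part of $P$ of degree $j$ is therefore annihilated by $\partial_2-\lambda_2\partial_1$ and $\partial_3-\lambda_3\partial_1$. So it is a $K(x)$-multiple of $(y_1+\lambda_2y_2+\lambda_3y_3)^j$. Rescale this linear form to a primitive form $L$ over $K[x]$. Then $a_j\in K[x]$ by Gauss's lemma.
\end{proof}

\section{Weighted forms}\label{sec:weights}

For $w\in\R^4$ give $x_i$ the weight $w_i$. Let $\deg_w\phi$ be the largest weight of a monomial of $\phi$, and put $\sigma(w)=w_1+\dots+w_4$. A linear change of coordinates is \emph{graded} if each new coordinate is a combination of old coordinates of a single weight, which it inherits. Such a change permutes the $w_i$ and preserves the decomposition of polynomials by weight.

\begin{lemma}[leading forms]\label{lem:lead}
Let $\phi$ be a Keller potential in four variables, and let $w\in\Q^4$ and $e\in\Q$ satisfy $\deg_w\phi\le e$ and $\sigma(w)<2e$. Then, after a graded change of coordinates, the part $P$ of $\phi$ of weight $e$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)} of Theorem~\ref{thm:sing}.
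\end{lemma}

\begin{proof}
The terms of $\partial_i\partial_j\phi$ have weight at most $e-w_i-w_j$, and those of this weight form $\partial_i\partial_jP$. Hence $\det\Hess P$ is the part of the constant $\det\Hess\phi$ of weight $4e-2\sigma(w)>0$, so it is zero.

By Theorem~\ref{thm:sing} there is a subspace $U\subset K^4$ which is, for all $x$ at once, (a) a line in the kernel of $\Hess P(x)$, (b) a plane on which this form vanishes, or (c) a hyperplane on which it has rank at most one. Each condition on $U$ is closed. Rescale $w$ and $e$ to integers. The maps $\operatorname{diag}(t^{w_1},\dots,t^{w_4})$, $t\in K^\times$, multiply $P$ by $t^e$, so they preserve each condition. By \ref{S:fix} we may take $U$ fixed by these maps. Then $U$ is the sum of its intersections with the weight spaces of $K^4$, and a graded change makes it the span of the last coordinate vectors.
\end{proof}

One leading form will not be settled by the extremal choice, and we exclude it now. The proof uses a negative weight.

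\begin{proposition}[no twisted power]\label{prop:power}
Let $\phi\in K[x,y]$, $y=(y_0,y_1,y_2)$, have degree $m\ge2$ in $y$. Suppose that its part of degree $m$ in $y$ is $aL^m$ with $a\in K[x]$ and $L=\sum_i\ell_iy_i$, where $\ell_0,\ell_1,\ell_2\in K[x]$ are linearly independent over $K$. Then $\phi$ is not a Keller potential.
\end{proposition}

\begin{proof}
Suppose that it is. By \ref{S:wr} we may translate $x$ so that neither $a$ nor the Wronskian of the $\ell_i$ vanishes at $0$. The coefficients of $1,x,x^2$ in $L$ are then independent linear forms in $y$. Taking them as coordinates, we get
\[
L\equiv L_0\pmod{x^3},\qquad L_0=y_0+xy_1+x^2y_2 .
\]
Scale $\phi$ so that $a(0)=1$, and remove its terms of total degree at most one.

\emph{The weights.} To a monomial $x^ky_0^{i_0}y_1^{i_1}y_2^{i_2}$ attach its degree $j=i_0+i_1+i_2$ in $y$ and its \emph{slope} $s=i_1+2i_2-k$. Its weight for
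\[
w=(-\eta,\ 1,\ 1+\eta,\ 1+2\eta)
\]
is $j+\eta s$. The terms of $aL^m$ have slope at most zero, and those of slope zero add up to $L_0^m$. So every monomial of $\phi$ of positive slope has $j<m$. Since $\Hess\phi(0)$ is invertible, its $3\times3$ block in $y$ has rank at least two. Hence $\phi$ contains a quadratic monomial in $y$ other than $y_0^2$, which has $j=2$ and $s\ge1$. Therefore the number
\[
\eta=\min\frac{m-j}{s},
\]
where the minimum is over the monomials of $\phi$ of positive slope, satisfies $0<\eta\le m-2$.

For this $\eta$ one has $\deg_w\phi=m$. The part of weight $m$ is $P=L_0^m+P'$, where $P'\neq0$ consists of monomials of positive slope. A monomial of $\phi$ with $j\le1$ is divisible by $x$, so it has $s\le1$ and weight at most $1+\eta<m$. Thus all monomials of $P'$ have $2\le j<m$.

\emph{The contradiction.} Since $\sigma(w)=3+2\eta<2m$, Lemma~\ref{lem:lead} applies. The four weights are distinct, so $P$ satisfies (a), (b) or (c) for some ordering of $x,y_0,y_1,y_2$. Cases (a) and (b) fail, because $P$ contains $y_0^m$, $x^my_1^m$ and $x^{2m}y_2^m$. So the Hessian of $P$ in three of the variables has rank at most one.

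These cannot be $x,y_i,y_l$ with $i\neq l$. Indeed, put $G=mL_0^{m-1}$, so that $\partial L_0^m/\partial y_i=x^iG$. The minor of $\Hess P$ with rows $y_i,y_l$ and columns $x,y_i$ has the nonzero part
\[
\det\frac{\partial(x^iG,\,x^lG)}{\partial(x,\,y_i)}=(i-l)\,x^{i+l-1}\,G\,\frac{\partial G}{\partial y_i}
\]
of degree $2m-3$ in $y$. Hence $\rk\Hess_yP=1$, and Lemma~\ref{lem:rank1} applies. Its linear form is a constant multiple of $L_0$, by comparison in degree $m$. So $P'$ is a $K[x]$-linear combination of powers of $L_0$. Such a combination has no monomial of positive slope, a contradiction.
\end{proof}

\section{The extremal weight}\label{sec:extremal}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nf}]
Adding an affine function preserves the forms (i) and (ii), so we may assume that $\phi$ has no terms of degree at most one.

\emph{Step 1, the choice of coordinates and weights.} In given linear coordinates call $w\in\R_{\ge0}^4$ \emph{admissible} if $\deg_w\phi\le1$. Since $\det\Hess\phi\neq0$, there is a permutation $\pi$ with $\partial_i\partial_{\pi(i)}\phi\neq0$ for all $i$. Every admissible $w$ therefore satisfies
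\begin{equation}\label{eq:pair}
w_i+w_{\pi(i)}\le1\quad(1\le i\le4),\qquad\text{and so}\qquad\sigma(w)\le2 .
\end{equation}
Thus the admissible vectors form a nonempty compact rational polytope. It depends only on the set of monomials of $\phi$, and only finitely many such sets occur as the coordinates vary. So we can choose coordinates and a rational admissible $w$ for which $\sigma(w)$ is maximal among all linear coordinates and all admissible vectors.

Let $P$ be the part of $\phi$ of weight one. Then
\begin{equation}\label{eq:max}
\sigma(w')\le\sigma(w)\qquad\text{for every }w'\in\R_{\ge0}^4\text{ with }\deg_{w'}P\le1 .
\end{equation}
Indeed, the monomials of $\phi-P$ have $w$-weight less than one, so $(1-\varepsilon)w+\varepsilon w'$ is admissible for small $\varepsilon>0$. A graded change of coordinates preserves maximality, so \eqref{eq:max} remains valid after any such change.

\emph{Step 2, the case $\sigma(w)=2$.} All inequalities in \eqref{eq:pair} are equalities, so the multiset of weights is symmetric about $\frac12$. Number the variables so that $w_1\le w_2\le w_3\le w_4$. Then $w_1+w_4=w_2+w_3=1$. If $w_3>\frac12$, no monomial of $\phi$ is divisible by $x_3^2$, $x_3x_4$ or $x_4^2$, which is (i). Otherwise $w_2=w_3=\frac12$. If now $w_1<\frac12$, then $\deg_w\partial_4\phi\le w_1$ forces $\partial_4\phi\in K[x_1]$, which is (ii). If all weights equal $\frac12$, then $\phi$ is a nondegenerate quadratic form, and $\phi=x_1x_4+x_2x_3$ in suitable coordinates.

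\emph{Step 3, the leading form when $\sigma(w)<2$.} The polynomial $P$ involves every variable $x_i$, since otherwise $w'=2e_i$ violates \eqref{eq:max}. It is not jointly affine in two variables $x_i,x_l$, since otherwise $w'=e_i+e_l$ violates \eqref{eq:max}. This excludes (b) in Lemma~\ref{lem:lead}, and also (a), because $P$ has no linear terms. So after a graded change $\rk\Hess_yP=1$, where $y=(x_2,x_3,x_4)$.

Let $m\ge2$ be the degree of $P$ in $y$. By Lemma~\ref{lem:rank1},
\begin{equation}\label{eq:P}
P=\sum_{j=2}^ma_j(x_1)L^j+(\text{terms of degree at most one in }y),\qquad L=\sum_{i=2}^4\ell_i(x_1)x_i .
\end{equation}
The polynomial $a_mL^m$ is homogeneous of weight one, so its factors are homogeneous, of nonnegative weights. Hence $L$ has a weight $\lambda\le\frac1m$, and
\begin{equation}\label{eq:wi}
w_i=\lambda-w_1\deg\ell_i\qquad\text{whenever }\ell_i\neq0 .
\end{equation}
If two nonzero coefficients $\ell_i,\ell_l$ have the same degree, then $w_i=w_l$. The graded substitution $x_i\mapsto x_i-\gamma x_l$ replaces $\ell_l$ by $\ell_l-\gamma\ell_i$, which for suitable $\gamma\in K$ is zero or has smaller degree. So we may assume that the nonzero $\ell_i$ have distinct degrees. At most one $\ell_i$ is zero, since $P$ is not jointly affine in two variables.

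\emph{Step 4, the weights when $\sigma(w)<2$.} Define $w'$ by
\[
w_1'=0,\qquad w_i'=\tfrac1m\ \text{ if }\ell_i\neq0,\qquad w_i'=1\ \text{ if }\ell_i=0 .
\]
Then $\deg_{w'}P\le1$ by \eqref{eq:P}. If $\ell_i\neq0$, then $w_i'-w_i\ge w_1\deg\ell_i$ by \eqref{eq:wi}. If $\ell_i=0$, then $x_i$ occurs in $P$ in a monomial $x_1^kx_i$ with $k\ge1$, so $w_i'-w_i=kw_1\ge w_1$. These three lower bounds add up to at least $(0+1+2)w_1$ if no $\ell_i$ is zero, and to at least $(0+1+1)w_1$ otherwise. Together with \eqref{eq:max} this gives
\[
2w_1\le\sum_{i=2}^4(w_i'-w_i)\le w_1 .
\]
Hence $w_1=0$. The summands are nonnegative, so $w=w'$.

If no $\ell_i$ is zero, then $w=(0,\frac1m,\frac1m,\frac1m)$. So $\phi$ has degree $m$ in $y$, with part $a_mL^m$ in that degree. The $\ell_i$ are linearly independent, having distinct degrees, and this contradicts Proposition~\ref{prop:power}. Therefore one of them is zero, say $\ell_4$, and $w=(0,\frac1m,\frac1m,1)$. Then $\deg_w\partial_4\phi\le0$, so $\partial_4\phi\in K[x_1]$, which is (ii).

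This proves Theorem~\ref{thm:nf}. In both normal forms $e_4$ is an affine direction, which proves Theorem~\ref{thm:main}.
\end{proof}

\section{The dichotomy}\label{sec:dich}

For completeness we deduce Tang's dichotomy, by the computation of \cite[Theorem~4.1]{AH26}. Two published results enter here, and only here. The gradient of a Keller potential in two variables is a polynomial automorphism \cite{Dil91}, \cite[Theorem~2.1]{dB15}. An injective polynomial map $K^n\to K^n$ is a polynomial automorphism \cite[Chapter~4]{vdE00}.

\begin{corollary}
Let $\phi\in K[x_1,\dots,x_4]$ be a Keller potential. Either $\grad\phi$ is a polynomial automorphism, or in suitable linear coordinates $\phi$ has the form \textup{(i)}, where $(C,A)$ is a non-injective map of the plane with constant nonzero Jacobian determinant. In particular $\HC_4$ and $\JC_2$ are equivalent over $K$.
\end{corollary}

\begin{proof}
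In form (i) one has $\det\Hess\phi=(\det J(C,A))^2$, so $\det J(C,A)\in K^\times$. The last two components of $\grad\phi$ are $C$ and $A$. If $(C,A)$ is injective, they determine $x_1,x_2$. The first two components $J(C,A)\T(x_3,x_4)\T+\grad E$ then determine $x_3,x_4$, so $\grad\phi$ is injective.

In form (ii) one has $\det\Hess\phi=-A'(x_1)^2\det\Hess_{(x_2,x_3)}B$, so both factors are nonzero constants. Hence $\partial_4\phi=A$ determines $x_1$. Then $(\partial_2B,\partial_3B)$ determines $x_2,x_3$ by Dillen's theorem, and $\partial_1\phi=x_4A'+\partial_1B$ determines $x_4$. Again $\grad\phi$ is injective.

This proves the dichotomy, and with it $\JC_2\Rightarrow\HC_4$. The converse is due to Meng \cite{Men06}.
\end{proof}

\begin{thebibliography}{dBvdE04}

\bibitem[AH26]{AH26}
E.~Adamus and Z.~Hajto, \emph{Polynomial solutions of the Monge--Amp\`ere equation in four variables: affine directions and the Legendre transform}, arXiv preprint, November 2026.

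\bibitem[dB15]{dB15}
M.~de~Bondt, \emph{Polynomials with constant Hessian determinants in dimension three}, J. Pure Appl. Algebra \textbf{219} (2015), 3743--3754, arXiv:1203.6605.

\bibitem[dB16]{dB16}
M.~de~Bondt, \emph{Polynomial Hessians with small rank}, arXiv:1609.03904.

\bibitem[dBvdE04]{dBvdE04}
M.~de~Bondt and A.~van~den~Essen, \emph{Singular Hessians}, J. Algebra \textbf{282} (2004), 195--204.

\bibitem[Dil91]{Dil91}
F.~Dillen, \emph{Polynomials with constant Hessian determinant}, J. Pure Appl. Algebra \textbf{71} (1991), 13--18.

\bibitem[vdE00]{vdE00}
A.~van~den~Essen, \emph{Polynomial Automorphisms and the Jacobian Conjecture}, Progress in Mathematics 190, Birkh\"auser, Basel, 2000.

\bibitem[GN1876]{GN76}
P.~Gordan and M.~Noether, \emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. \textbf{10} (1876), 547--568.

\bibitem[Kem78]{Kem78}
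G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Men06]{Men06}
G.~Meng, \emph{Legendre transform, Hessian conjecture and tree formula}, Appl. Math. Lett. \textbf{19} (2006), 503--510.

\bibitem[MY26]{MY26}
G.~Meng and L.~Yang, \emph{A five-variable counterexample to the Hessian conjecture, and the low-dimensional status of the Jacobian and Hessian conjectures}, arXiv:2607.22198.

\bibitem[Ni26]{Ni26}
Z.~Ni, \emph{The quartic Hessian conjecture in dimension four}, arXiv:2608.14217.

\bibitem[Tan26]{Tan26}
Q.~Tang, Hexagon preprint, 2026, as cited in \cite{AH26}.

\end{thebibliography}

\end{document}
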